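\documentclass[oneside,12pt]{amsart}
\usepackage{amssymb,fullpage}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{thm*}{Theorem}
\newtheorem*{conj*}{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{problem}[thm]{Problem}
\newtheorem*{problem*}{Problem}
\theoremstyle{remark}
\newtheorem*{rem*}{Remark}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bj}{\mathbf{j}}
\newcommand{\GamL}{\Gamma\mathrm{L}}
\DeclareMathOperator{\rej}{rej}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\AGL}{AGL}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}
\title{Local testing of doubly transitive codes:\\ the single-orbit problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

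\begin{abstract}
We construct binary linear codes that are defined by a single orbit of parity checks of weight $16$ under a $2$-transitive group, and are not locally testable. Thus the conjecture of Alon, Kaufman, Krivelevich, Litsyn and Ron fails even under the single-orbit hypothesis, which Kaufman and Sudan proved sufficient for affine-invariant codes. Our codes of length $N$ take $\Theta(\log N)$ queries to test, and checks of larger constant weight can force any fixed power of $\log N$. Conversely, polylogarithmically many queries suffice for the single-orbit codes of every $2$-transitive group of affine type, and constantly many suffice when the point stabilizer is solvable or perfect.
\end{abstract}

\maketitle

\section{Introduction}

In 1990, Blum, Luby and Rubinfeld showed that membership in the Hadamard code can be tested by reading a constant number of bits \cite{BLR}. Alon, Kaufman, Krivelevich, Litsyn and Ron did the same for Reed--Muller codes \cite{AKKLR}, and proposed that the reason lies in the symmetry of these codes.

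A \emph{code} of length $N$ is a linear space $C$ of functions $\Omega\to\F_2$, where $|\Omega|=N$. We write $d$ for the normalized Hamming distance, and $f[S]=\sum_{x\in S}f(x)$ for $S\subset\Omega$. A nonempty set $S$ is a \emph{check} of $C$, of \emph{weight} $|S|$, if $f[S]=0$ for all $f\in C$. An \emph{$\eps$-tester} for $C$ is a randomized, possibly adaptive, algorithm that queries values of a function $f$. It must accept with probability at least $2/3$ if $f\in C$, and reject with probability at least $2/3$ if $d(f,C)\ge\eps$. A family of codes is \emph{locally testable} if, for every $\eps>0$, its members have $\eps$-testers that make boundedly many queries.

\begin{conj*}[Alon, Kaufman, Krivelevich, Litsyn and Ron 2005, \cite{AKKLR}]
Codes that are invariant under a $2$-transitive group and have a check of bounded weight are locally testable.
\end{conj*}

The hypotheses do imply local decodability \cite{KV}. However, Grigorescu, Kaufman and Sudan \cite{GKS} refuted the conjecture, using codes that cannot be defined by checks of bounded weight. Ruling out this obstacle does not help.

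\begin{thm*}[Ben-Sasson, Maatouk, Shpilka and Sudan 2011, \cite{BMSS}]
There is a family of codes, invariant under the groups $\AGL_1(2^n)$ and defined by checks of bounded weight, that is not locally testable.
\end{thm*}

A stronger hypothesis does lead to a positive result. For a permutation group $G$ on $\Omega$ and a nonempty set $S\subset\Omega$, define the \emph{single-orbit code}
\[
C(G,S)=\{f\colon\Omega\to\F_2\mid f[gS]=0\text{ for all }g\in G\}.
\]

\begin{thm*}[Kaufman and Sudan 2008, \cite{KS}; see also \cite{GKS2}]
For every $k$, the codes $C(\AGL_1(2^n),S)$ with $|S|=k$ are locally testable.
\end{thm*}

This theorem covers the Hadamard, Reed--Muller and dual BCH codes. Which other symmetries make a local characterization testable is a central question in \cite{Sudan,GK}. Transitivity alone is known to be insufficient \cite{GK} (see also \cite{KW}). The form of the conjecture that these results leave standing is the following.

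\begin{problem*}[The single-orbit problem]
Fix $k$. Are the codes $C(G,S)$, where $G$ is $2$-transitive and $|S|=k$, locally testable?
\end{problem*}

The affine-invariant counterexamples of \cite{GKS,BMSS} need an unbounded number of orbits, by the theorem of Kaufman and Sudan, and we know of no earlier answer for general groups. Our main result is that the answer is negative.

\begin{thm}[One orbit is not enough]\label{thm:main}
Let $F=\F_{4^m}$, $m\ge1$, and $N=|F|^2$. Let $G$ be the $2$-transitive group on $F^2$ generated by the translations, $\SL_2(F)$ and the automorphisms of $F$. There is a set $S\subset F^2$ of size $16$ such that every $\frac1{16}$-tester for $C(G,S)$ makes at least $\frac1{16}\log_2N$ queries.
\end{thm}

With heavier checks the failure is more severe, and field automorphisms are not needed.

\begin{thm}[Every power of the logarithm occurs]\label{thm:polylog}
For every $c\ge1$ there is $k$ with the following property. For infinitely many $q=2^n$ there are a $2$-transitive group $G\le\AGL_2(q)$, of degree $N=q^2$, and a set $S$ of size $k$, such that every $\frac1k$-tester for $C(G,S)$ makes at least $(\log_2N)^c$ queries.
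\end{thm}

\subsection{The orbit test}
The natural test for $C(G,S)$ picks $g\in G$ uniformly and accepts $f$ if $f[gS]=0$. Write
\[
\rej(f)=\Pr_{g\in G}\big[f[gS]\ne0\big].
\]
The \emph{soundness} $\rho(G,S)$ is the largest $\rho$ such that $\rej(f)\ge\rho\cdot d(f,C(G,S))$ for all $f$. Repeating the test $O(1/(\rho\eps))$ times gives an $\eps$-tester.

A $2$-transitive group is of \emph{affine type} if it has the form $V\rtimes G_0$, where $\Omega=V=\F_p^n$ and $G_0$ is a linear group that is transitive on $V\setminus\{0\}$. All the examples above are of this type. Write $G_0^{(\infty)}$ for the last term of the derived series of $G_0$. The next theorem extends that of Kaufman and Sudan, and limits how badly it can fail.

\begin{thm}[Soundness for groups of affine type]\label{thm:positive}
For every $k$ there are $c,D>0$ such that the following hold whenever $G=V\rtimes G_0$ is a $2$-transitive group of affine type, $|V|=N$ and $|S|=k$.
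\begin{enumerate}
\item[i)] $\rho(G,S)\ge c\,(\log_2N)^{-D}$.
\item[ii)] If $N$ is odd or $G_0$ is solvable, then $\rho(G,S)\ge c$.
\item[iii)] $\rho(G,S)\ge c/[G_0:G_0^{(\infty)}]$. In particular, $\rho(G,S)\ge c$ if $G_0$ is perfect.
\end{enumerate}
\end{thm}

The index in (iii) is $2m$ for the group of Theorem \ref{thm:main}, so the lower bound in that theorem is sharp up to a constant factor. By (i), no bound beyond a power of $\log N$ is possible in Theorem \ref{thm:polylog}. The table collects the results on checks of bounded weight.

\begin{center}\small
\begin{tabular}{llll}
& \textbf{Checks} & \textbf{Group} & \\[2pt]
\textbf{Need not be testable:} & one exists & $\AGL_1(2^n)$ & \cite{GKS}\\
& define the code & $\AGL_1(2^n)$ & \cite{BMSS}\\
& single orbit & affine type & \ref{thm:main}, \ref{thm:polylog}\\[2pt]
\textbf{Testable:} & single orbit & $\AGL_1(2^n)$ & \cite{KS}\\
& single orbit & affine type, $G_0$ solvable or perfect & \ref{thm:positive}
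\end{tabular}
\end{center}

Theorem \ref{thm:positive} does not treat the remaining $2$-transitive groups, which are almost simple.

\begin{problem}
Is $\rho(G,S)$ bounded below in terms of $|S|$ when $G$ is almost simple and $2$-transitive?
\end{problem}

\subsection{Plan of the paper and remarks on the proofs}
Section \ref{sec:positive} proves Theorem \ref{thm:positive}. We use majority voting, in the manner of \cite{BLR,AKKLR}, to correct a function that passes the orbit test with high probability into a polynomial of bounded degree. The only remaining obstruction is a polynomial that satisfies almost all checks, but not all of them. This section relies on the classification of finite simple groups, through Hering's theorem.

Sections \ref{sec:counter} and \ref{sec:polylog} show that the obstruction occurs, and prove Theorems \ref{thm:main} and \ref{thm:polylog}. In characteristic $2$, the group $\SL_2(F)$ preserves the function $xy$ up to additive terms. Hence the checks see a polynomial in $xy$ only through a small quotient of $G$, and we can arrange for it to fail on just one coset. A rank argument shows that no small set of queries detects many of these polynomials. The lower bounds do not depend on Section \ref{sec:positive}, and that of Theorem \ref{thm:main} is elementary. The appendices contain the facts that we need about linear groups and about powers of $2$.

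\section{Soundness for groups of affine type}\label{sec:positive}

Fix $G=V\rtimes G_0$ with $|V|=N=p^n$, and $S=\{x_1,\dots,x_k\}$. Write $C=C(G,S)$. If $k=1$ then $\rho(G,S)=1$, so assume that $k\ge2$. Since $\rho(G,S)\ge\binom Nk^{-1}$, we may also assume that $N$ is large in terms of $k$. We do so throughout the section.

\subsection{Preliminaries on polynomials and transitive linear groups}
For $f\colon V\to\F_2$ and $u\in V$, let $\Delta_uf(x)=f(x+u)+f(x)$. For $\bu=(u_1,\dots,u_s)$, let
\[
\Delta_{\bu}f(x)=\Delta_{u_1}\cdots\Delta_{u_s}f(x)=\sum_{\omega\in\{0,1\}^s}f(x+\omega\cdot\bu).
\]
We call $f$ a \emph{polynomial of degree less than $s$} if $\Delta_\bu f=0$ for all $\bu\in V^s$.

For odd $p$, every polynomial is constant. Indeed, if $\Delta_uf$ is a constant $\alpha$, then $\alpha=p\alpha=\Delta_{pu}f=0$, and the claim follows by induction on the degree. For $p=2$ we recover the usual polynomials over $\F_2$. Those of degree at most $D$ form a space of dimension at most $(n+1)^D$, and each nonzero one is nonzero on a proportion at least $2^{-D}$ of its domain.

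\begin{thm}[Hering \cite{Hering}; see {\cite[Appendix 1]{Liebeck}}]
With finitely many exceptions, $G_0$ is of one of the following kinds.
\begin{itemize}
\item \emph{Semilinear:} $V=\F_N$ and $G_0\le\GamL_1(N)$, the group of maps $x\mapsto ax^\sigma$ with $a\ne0$ and $\sigma$ a field automorphism.
\item \emph{Lie type:} $V=\F_q^\nu$, and $R=G_0^{(\infty)}$ is $\SL_\nu(q)$ with $\nu\ge2$, or $\Sp_\nu(q)$ with $\nu\ge4$, or $G_2(q)$ with $q$ even and $\nu=6$, acting naturally.
\end{itemize}
\end{thm}

Appendix \ref{app:groups} proves the two properties of the groups $R$ that we use.

\begin{lem}\label{lem:groups}
Let $G_0$ be of Lie type.
\begin{enumerate}
\item[i)] There are a subgroup $A\le R$ and a subgroup $V_0\le V$, $|V_0|\le N^{2/3}$, such that $(a-1)(a'-1)=0$ for all $a,a'\in A$, and $|(A-1)x|\ge N^{1/6}$ for all $x\notin V_0$.
\item[ii)] If $p=2$, there is a surjection $\pi$ from an $\F_2$-vector space onto $R$ whose matrix entries over $\F_2$ are polynomials of degree at most $D_0$, an absolute constant.
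\end{enumerate}
\end{lem}

\subsection{The setup for the proof of Theorem \ref{thm:positive}}
The theorem rests on two propositions.

\begin{prop}\label{prop:correct}
There are $D,K\ge1$, depending only on $k$, such that every $f\colon V\to\F_2$ is within distance $K(\rej(f)+1/N)$ of a polynomial of degree at most $D$.
\end{prop}

\begin{prop}\label{prop:gap}
Let $p=2$, and let $h\notin C$ be a polynomial of degree at most $D$, where $D$ is as above. Then:
\begin{enumerate}
\item[i)] $\rej(h)\ge(n+1)^{-D}$;
\item[ii)] $\rej(h)\ge2^{-D-2}/k$ if $G_0$ is semilinear;
\item[iii)] $\rej(h)\ge2^{-D_0D}/[G_0:R]$ if $G_0$ is of Lie type.
\end{enumerate}
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm:positive}]
First suppose that $f$ differs from a codeword on a set $E$ of size $\eps N$, where $\eps\le1/(2k)$. Let $X=|gS\cap E|$ for a uniform $g\in G$. By $2$-transitivity,
\begin{equation}\label{eq:near}
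\rej(f)\ge\Pr[X=1]\ge\mathbb E[X]-\mathbb E[X(X-1)]\ge k\eps-k(k-1)\eps^2\ge k\eps/2.
\end{equation}

Let $\gamma$ be the least value of $\rej(h)$ over the polynomials $h\notin C$ of degree at most $D$, with $\gamma=1$ if there are none. If $p$ is odd, these polynomials are constant and $\gamma=1$. If $p=2$, Proposition \ref{prop:gap} bounds $\gamma$ from below. In both cases $K/N\le\gamma/(4k)$, since $N$ is large. It suffices to show that $\rho(G,S)\ge\gamma/(8kK)$.

If $\rej(f)\ge\gamma/(8kK)$, the required inequality holds because $d(f,C)\le1$. Otherwise, Proposition \ref{prop:correct} gives a polynomial $h$ of degree at most $D$ with $d(f,h)\le3\gamma/(8k)$. Then
\[
\rej(h)\le\rej(f)+k\,d(f,h)<\gamma,
\]
so $h\in C$. Thus $d(f,C)\le1/(2k)$, and \eqref{eq:near} applies.
\end{proof}

\subsection{Proof of Proposition \ref{prop:correct}}
For subgroups $L_1,\dots,L_s\le V$, let $\Box(f;L_1,\dots,L_s)$ be the probability that $\Delta_\bu f(x)\ne0$, where $x\in V$ and $u_j\in L_j$ are uniform and independent. Write $\Box_s(f)$ when all the $L_j$ equal $V$.

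\subsubsection{Majority voting}
The following lemma is due to \cite{AKKLR} for $p=2$. We include the proof, which works for all $p$.

\begin{lem}\label{lem:vote}
Every $f$ is within distance $2^{2s+2}\Box_s(f)$ of a polynomial of degree less than $s$.
\end{lem}

\begin{proof}
Write $\eta=\Box_s(f)$. We may assume that $\eta<2^{-2s-2}$. The \emph{vote} of $\bu\in V^s$ at $x$ is
\[
v(x,\bu)=\sum_{\omega\ne0}f(x+\omega\cdot\bu).
\]
Let $h(x)$ be a most popular vote at $x$. If $h(x)\ne f(x)$, then $\Delta_\bu f(x)\ne0$ for at least half of all $\bu$. Hence $d(f,h)\le2\eta$.

Fix $x$, and let $\bu,\bu'$ be uniform and independent. We have
\[
v(x,\bu)+v(x,\bu')=\sum_{\omega\ne0}\Delta_{\bu'}f(x+\omega\cdot\bu)+\sum_{\omega\ne0}\Delta_{\bu}f(x+\omega\cdot\bu'),
\]
and each term on the right is nonzero with probability $\eta$. Two independent votes differ with probability at least that of the minority vote. Therefore
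\begin{equation}\label{eq:vote}
\Pr_\bu[v(x,\bu)\ne h(x)]\le2^{s+1}\eta\qquad\text{for every }x.
\end{equation}

Now fix $x\in V$ and $\mathbf a\in V^s$. Choose $\bu^0,\dots,\bu^s\in V^s$ uniformly and independently, and put $\bu(\omega)=\bu^0+\sum_{i=1}^s\omega_i\bu^i$. Then
\[
\sum_\omega v\big(x+\omega\cdot\mathbf a,\bu(\omega)\big)
=\sum_{\tau\ne0}\sum_\omega f\Big(x+\tau\cdot\bu^0+\sum_{i=1}^s\omega_i(a_i+\tau\cdot\bu^i)\Big).
\]
By \eqref{eq:vote}, the left side equals $\Delta_{\mathbf a}h(x)$ except with probability $2^{2s+1}\eta$. On the right, each inner sum is an $s$-fold difference of $f$ whose base point and directions are uniform and independent. So the right side vanishes except with probability $2^s\eta$. The two probabilities add up to less than $1$, and thus $\Delta_{\mathbf a}h(x)=0$.
\end{proof}

\subsubsection{From checks to differences}
The next two lemmas are simple analogues of the generalized von Neumann inequality \cite{Gowers} and of the concatenation theorems of Tao and Ziegler \cite{TZ}.

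\begin{lem}\label{lem:eliminate}
Let $A$ be a finite abelian group, let $\varphi_1,\dots,\varphi_k\colon A\to V$ be homomorphisms, and let $y_1,\dots,y_k\in V$. Suppose that $\sum_if(b+y_i+\varphi_i(a))\ne0$ for a proportion $\eta$ of the pairs $(a,b)\in A\times V$. Put $L_j=(\varphi_k-\varphi_j)(A)$. Then $\Box(f;L_1,\dots,L_{k-1})\le2^{k-1}\eta$.
\end{lem}

\begin{proof}
Write $A$ additively. Choose $a,a_1,\dots,a_{k-1}\in A$ and $b\in V$ uniformly and independently. Add up the given expression over the $2^{k-1}$ pairs
\[
\Big(a+\sum_j\omega_ja_j,\ b-\sum_j\omega_j\varphi_j(a_j)\Big),\qquad\omega\in\{0,1\}^{k-1},
\]
each of which is uniform. For $i<k$, the $i$-th summand does not depend on $\omega_i$, so its total vanishes. The total of the $k$-th summand is $\Delta_\bu f(b+y_k+\varphi_k(a))$, where $u_j=(\varphi_k-\varphi_j)(a_j)$.
\end{proof}

\begin{lem}\label{lem:concat}
Let $L_{l,j}\le V$, for $l\in[m]$ and $j\in[r]$, be subgroups such that $\sum_lL_{l,j_l}=V$ for every $\bj\in[r]^m$. Put $s=r^m$. Then
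\[
\Box_s(f)\le(2m)^s\max_l\Box(f;L_{l,1},\dots,L_{l,r}).
\]
\end{lem}

\begin{proof}
Index the $s$ directions by $\bj\in[r]^m$. Generate them as $u_\bj=\sum_lu_{\bj,l}$, where the $u_{\bj,l}\in L_{l,j_l}$ are uniform and independent. The operator $\Delta_{u_\bj}$ is a sum of translates of the $m$ operators $\Delta_{u_{\bj,l}}$. Hence $\Delta_\bu f$ is a sum of $m^s$ terms, one for each map $\lambda\colon[r]^m\to[m]$, namely a translate of $\prod_\bj\Delta_{u_{\bj,\lambda(\bj)}}f$.

Fix $\lambda$. We claim that for some $l$, the coordinate $j_l$ takes all $r$ values on $\lambda^{-1}(l)$. Otherwise, choose a missing value $j_l$ for every $l$; the resulting $\bj$ lies in no fiber of $\lambda$, which is absurd. So the product contains $r$ factors with independent uniform directions in $L_{l,1},\dots,L_{l,r}$. Expand the other factors. At a uniform point $x$, the term becomes a sum of at most $2^s$ values, each nonzero with probability $\Box(f;L_{l,1},\dots,L_{l,r})$.
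\end{proof}

\subsubsection{Groups of Lie type}
Take $A$ and $V_0$ from Lemma \ref{lem:groups}(i). A uniform element of $G_0$ maps a given nonzero vector into $V_0$ with probability at most $N^{-1/3}$. After replacing $S$ by a set in its orbit, we may therefore assume that $x_k-x_j\notin V_0$ for all $j<k$. The group $A$ is abelian, and $a\mapsto(a-1)x$ is a homomorphism for every $x$. So $L_j=(A-1)(x_k-x_j)$ is a subgroup of order at least $N^{1/6}$.

For $g\in G_0$, let $\eta(g)=\Pr_{a\in A,\,b\in V}[f[gaS+b]\ne0]$. The average of $\eta$ is $\rej(f)$. Lemma \ref{lem:eliminate}, with $y_i=gx_i$ and $\varphi_i(a)=g(a-1)x_i$, gives
\[
\Box(f;gL_1,\dots,gL_{k-1})\le2^{k-1}\eta(g).
\]

By Brauer's permutation lemma, $G_0$ is transitive on the nontrivial characters of $V$. So a given nontrivial character is trivial on $gL_j$ with probability at most $1/|L_j|\le N^{-1/6}$. Choose $g_1,\dots,g_7\in G_0$ uniformly and independently. The probability that $\sum_lg_lL_{j_l}\ne V$ for some $\bj\in[k-1]^7$ is at most $k^7N\cdot N^{-7/6}\le1/2$. Hence there is a choice for which all these sums equal $V$ and $\sum_l\eta(g_l)\le14\rej(f)$. Lemmas \ref{lem:concat} and \ref{lem:vote} now prove the proposition, with $D=(k-1)^7$.

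\subsubsection{Semilinear groups}
Identify $V$ with $F=\F_N$, and let $H=G_0\cap F^\times$. We have $|G_0|\ge N-1$ and $[G_0:H]\le n$, so the index $\iota=[F^\times:H]$ is at most $\log_2N$. For $T\subset F$ and a coset $Y$ of $H$ in $F^\times$, put
\[
\rej_{T,Y}(f)=\Pr_{a\in Y,\,b\in F}\big[f[aT+b]\ne0\big].
\]
Splitting $G_0$ into cosets of $H$ shows that $\rej(f)$ is an average of numbers of the form $\rej_{S^\sigma,Y}(f)$. The next lemma uses the double counting of Kaufman and Sudan \cite{KS}.

\begin{lem}\label{lem:transfer}
If $|T|=k$, then $\rej_{T,Y'}(f)\le2k\rej_{T,Y}(f)$ for all cosets $Y$ and $Y'$.
\end{lem}

\begin{proof}
Translate $T=\{t_1,\dots,t_k\}$ so that $t_1=0$, and put $\Phi(a,b)=f[aT+b]$. Summing $f(at_i+a't_it_j+b+b't_j)$ over $i$ and $j$ in both orders gives
\begin{equation}\label{eq:array}
\Phi(a,b)=\sum_{j\ge2}\Phi(a+a't_j,\,b+b't_j)+\sum_{i\ge1}\Phi(a't_i+b',\,at_i+b).
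\end{equation}
Consider at most $k$ polynomials of degree one over $F$ with distinct roots. By Weil's bound for multiplicative character sums \cite[Theorem 5.41]{LN}, they all take values in $Y$ at no fewer than $N\iota^{-k}-O_k(\sqrt N)\ge2$ points. So, given $a\in Y'$, we can choose $a'\ne0$ with $a+a't_j\in Y$ for all $j\ge2$. We can then choose $b'$ with $a't_i+b'\in Y$ for all $i$.

Apply \eqref{eq:array} to $(ua,b,ua',ub')$, where $u\in H$ and $b\in F$ are uniform and independent. The argument of $\Phi$ on the left is uniform in $Y'\times F$. Each of the $2k-1$ arguments on the right is uniform in $Y\times F$.
\end{proof}

Choose $\sigma$ and $Y$ with $\rej_{S^\sigma,Y}(f)\le\rej(f)$. By the lemma, $\sum_if(ax_i^\sigma+b)\ne0$ for a proportion at most $2k\rej(f)+1/N$ of the pairs $(a,b)\in F^2$. Apply Lemma \ref{lem:eliminate} with $A=F$, $y_i=0$ and $\varphi_i(a)=ax_i^\sigma$. All the $L_j$ equal $F$, so Lemma \ref{lem:vote} completes the proof of Proposition \ref{prop:correct}.\qed

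\subsection{Proof of Proposition \ref{prop:gap}}
(i) Each $g\in G$ defines a linear functional $P\mapsto P[gS]$ on the polynomials of degree at most $D$. Choose $g_1,\dots,g_r$ whose functionals span all of these, with $r\le(n+1)^D$. For every $g\in G$ we have $h\circ g\notin C$, so $h[gg_iS]\ne0$ for some $i$. Averaging over $g$ gives $r\cdot\rej(h)\ge1$.

(ii) We first recall why the code $C(\AGL_1(N),S^\sigma)$ does not depend on $\sigma$. Let $T\subset F$ and $T'=\{t^2\mid t\in T\}$. After a translation, $0\notin T$. For every $f$ we have
\[
\sum_{t\in T}f[atT+b]=f[aT'+b],
\]
because the terms $f(att'+b)$ with $t\ne t'$ cancel in pairs. Hence $C(\AGL_1(N),T)\subset C(\AGL_1(N),T')$, and iterating $n$ times gives equality.

Since $h\notin C$, it lies outside this common code. So for every $\sigma$, the function $(a,b)\mapsto\sum_ih(ax_i^\sigma+b)$ is a nonzero polynomial of degree at most $D$ on $F^2$. Thus $\rej_{S^\sigma,Y'}(h)\ge2^{-D}-1/N\ge2^{-D-1}$ for some $Y'$. By Lemma \ref{lem:transfer}, $\rej_{S^\sigma,Y}(h)\ge2^{-D-2}/k$ for all $\sigma$ and $Y$.

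(iii) Choose $g_1\in G_0$ and $b_1\in V$ with $h[g_1S+b_1]\ne0$, and take $\pi$ from Lemma \ref{lem:groups}(ii). For every $g\in R$, the function $(t,b)\mapsto h[g\pi(t)g_1S+b]$ is a polynomial of degree at most $D_0D$. It is nonzero because $\pi$ is onto, so it is nonzero with probability at least $2^{-D_0D}$. If $g$ is uniform in $R$, then $g\pi(t)g_1$ is uniform in the coset $Rg_1$. The claim follows.\qed

\section{Counterexamples: field automorphisms}\label{sec:counter}

Let $F$ be a finite field of characteristic $2$. Subspaces and degrees in this section are over $\F_2$. For $z=(x,y)\in F^2$, put $Q(z)=xy$. To a permutation $g(z)=Mz^\sigma+b$ of $F^2$, where $M$ is an invertible matrix and $\sigma$ is a field automorphism, attach the permutation
\[
\hat g(t)=\det(M)\,t^\sigma
\]
of $F$. The map $g\mapsto\hat g$ is a homomorphism onto $\GamL_1(F)$. For $H\le\GamL_1(F)$, let $G_H$ be the preimage of $H$. It contains $F^2\rtimes\SL_2(F)$, so it is $2$-transitive.

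Fix a subspace $W\le F$ of dimension $2s$, and let
\[
S_W=\{(x,y)\in F^2\mid x^2\in W,\ y^2\in W\}.
\]
This is a subspace of $F^2$ of dimension $4s$.

\begin{lem}\label{lem:lift}
If $P\colon F\to\F_2$ has degree at most $2s$, then $(P\circ Q)[gS_W]=P[\hat gW]$ for all $g$ as above.
\end{lem}

\begin{proof}
In characteristic $2$,
\[
(\alpha X+\beta Y)(\gamma X+\delta Y)=(\alpha\delta-\beta\gamma)XY+\alpha\gamma X^2+\beta\delta Y^2,
\]
and squaring is additive. Hence $Q(gz)=\hat g(Q(z))+\ell(z)$, where $\ell$ is affine over $\F_2$. Write $P$ as a sum of products of at most $2s$ linear forms, and expand. The difference $P(Q(gz))-P(\hat g(Q(z)))$ has degree at most $4s-1$, so it sums to zero over $S_W$. Therefore
\[
(P\circ Q)[gS_W]=\sum_{(x,y)\in S_W}P(\hat g(xy)).
\]
The terms with $x\ne y$ cancel in pairs, and the diagonal terms add up to $P[\hat gW]$.
\end{proof}

\begin{defn}
A set $\cW$ of $2s$-dimensional subspaces of $F$ is \emph{separated} if there are polynomials $P_X,P'_X\colon F\to\F_2$ of degree at most $s$, for $X\in\cW$, such that for all $X,Y,Z\in\cW$,
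\[
(P_XP'_Y)[Z]=\begin{cases}1&X=Y=Z,\\0&\text{otherwise.}\end{cases}
\]
\end{defn}

\begin{prop}\label{prop:lower}
Suppose that the orbit $\cW$ of $W$ under $H$ is separated, and let $k=2^{4s}$. Then every $\frac1k$-tester for $C=C(G_H,S_W)$ makes at least $|\cW|/4$ queries.
\end{prop}

\begin{proof}
Put $f_{X,Y}=(P_XP'_Y)\circ Q$ and $f_X=f_{X,X}$. By Lemma \ref{lem:lift}, for $g\in G_H$,
\begin{equation}\label{eq:diagonal}
f_{X,Y}[gS_W]=1\quad\text{if and only if}\quad X=Y=\hat gW.
\end{equation}

We first show that $d(f_X,C)\ge1/k$. Choose $g\in G_H$ with $\hat gW=X$. Then $f_X$ sums to $1$ on every translate of $gS_W$, while every codeword sums to $0$ there. These translates partition $F^2$ into sets of size $k$, and the claim follows.

Next, let $T\subset F^2$ have size at most $t$. We show that
\begin{equation}\label{eq:restriction}
f_X|_T\in C|_T\quad\text{for all but at most $2t$ elements }X\in\cW.
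\end{equation}
Let $\Lambda$ be the space of vectors in $C^\perp$ that are supported on $T$. For $y\in\Lambda$, consider the $\cW\times\cW$ matrix
\[
B_y(X,Y)=\langle y,f_{X,Y}\rangle=\sum_{z\in T}y(z)\,P_X(Q(z))\,P'_Y(Q(z)).
\]
It is a sum of at most $t$ matrices of rank one. It is also diagonal, by \eqref{eq:diagonal}, since $y$ is a sum of indicator functions of sets $gS_W$. So $\langle y,f_X\rangle\ne0$ for at most $t$ values of $X$. On the other hand, if $f_X|_T\notin C|_T$, then $\langle y,f_X\rangle\ne0$ for exactly half of all $y\in\Lambda$. Averaging over $y$ gives \eqref{eq:restriction}.

The rest is the standard argument for linear properties (compare \cite{BHR}). Let $h\in C$ and $X\in\cW$ be uniform and independent. Consider a deterministic decision tree of depth at most $t$, and a leaf of it with query set $T$. Whenever $f_X|_T\in C|_T$, the restrictions $(h+f_X)|_T$ and $h|_T$ have the same distribution. By \eqref{eq:restriction},
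\[
\Pr[h+f_X\text{ reaches the leaf}]\ge\Big(1-\frac{2t}{|\cW|}\Big)\Pr[h\text{ reaches the leaf}].
\]
Sum this over the accepting leaves, and average over the randomness of a $\frac1k$-tester that makes $t$ queries. Since $d(h+f_X,C)\ge1/k$, we obtain $\frac13\ge\frac23(1-2t/|\cW|)$. Thus $t\ge|\cW|/4$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $H$ be the automorphism group of $F=\F_{4^m}$, so that $G_H=G$. Take a normal basis $\theta_i=\theta^{2^i}$, $0\le i<2m$, of $F$ over $\F_2$. Let $a_0,\dots,a_{2m-1}\colon F\to\F_2$ be its coordinate functions. The subspaces
\[
W_i=\langle\theta_i,\theta_{i+m}\rangle,\qquad0\le i<m,
\]
form an orbit of $H$. For $0\le i,j,l<m$, the sum of $a_ia_{j+m}$ over $W_l$ is $1$ if $i=j=l$, and $0$ otherwise. So this orbit is separated, with $s=1$. Proposition \ref{prop:lower} applies to the $16$-element set $S_{W_0}$, and gives the bound $m/4=\frac1{16}\log_2N$.
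\end{proof}

\section{Counterexamples: small groups of determinants}\label{sec:polylog}

To prove Theorem \ref{thm:polylog} we need a longer separated orbit. We take $H$ to be a group of roots of unity, whose order is supplied by the following lemma. Its proof is in Appendix \ref{app:powers}.

\begin{lem}\label{lem:powers}
For every integer $c\ge1$ there is $s$ with the following property. For infinitely many $n$ there is a divisor $r\ge n^c$ of $2^n-1$ such that every residue modulo $r$ is a sum of exactly $s$ powers of $2$, not necessarily distinct.
\end{lem}

\begin{proof}[Proof of Theorem \ref{thm:polylog}]
We may assume that $c$ is an integer. Take $s$, $n$ and $r$ from Lemma \ref{lem:powers}, applied to $c+1$. Let $E=\F_{2^n}$, and let $H\le E^\times$ be the subgroup of order $r$. For $0\le e<r$, write $e\equiv2^{e_1}+\dots+2^{e_s}\pmod r$. Fix an $\F_2$-linear map $\lambda\colon E\to\F_2$ with $\lambda(1)=1$. For $\delta\in H$, define an $\F_2$-multilinear form on $E^s$ by
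\[
M_\delta(t_1,\dots,t_s)=\lambda\Big(\sum_{e=0}^{r-1}\delta^{-e}\,t_1^{2^{e_1}}\cdots t_s^{2^{e_s}}\Big).
\]
For $t\in H$ we have $M_\delta(t,\dots,t)=\lambda\big(\sum_e(t/\delta)^e\big)$. Since $r$ is odd, this is $1$ if $t=\delta$ and $0$ otherwise.

Let $F$ be the extension of $E$ of degree $2s$, with $E$-basis $w_1,\dots,w_{2s}$. Let $W$ be the $\F_2$-span of this basis. For $w=\sum_it_iw_i$ with $t_i\in E$, put
\[
P_\delta(w)=M_\delta(t_1,\dots,t_s),\qquad P'_\delta(w)=M_\delta(t_{s+1},\dots,t_{2s}).
\]
Both have degree at most $s$. Let $t\in H$, and consider a point $\sum_i\omega_itw_i$ of $tW$, where $\omega_i\in\F_2$. The value of $P_\delta P'_{\delta'}$ there is $\omega_1\cdots\omega_{2s}$ if $\delta=\delta'=t$, and $0$ otherwise. Hence the $r$ subspaces $tW$ are distinct and form a separated orbit.

The group $G_H$ is contained in $\AGL_2(F)$ and has degree $N=2^{4sn}$. By Proposition \ref{prop:lower}, with $k=2^{4s}$, every $\frac1k$-tester for $C(G_H,S_W)$ makes at least $n^{c+1}/4$ queries. This exceeds $(\log_2N)^c$ once $n$ is large.
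\end{proof}

\appendix

\section{Two properties of the groups of Lie type}\label{app:groups}

\begin{proof}[Proof of Lemma \ref{lem:groups}]
(i) For $\SL_\nu(q)$, let $V_0$ be an $\F_q$-subspace of dimension $\lfloor\nu/2\rfloor$, and let $A=1+\Hom_{\F_q}(V/V_0,V_0)$. For $\Sp_\nu(q)$, let $V_0$ be Lagrangian and let $A$ be its pointwise stabilizer. Then $A-1$ consists of the symmetric maps $V/V_0\to V_0\cong(V/V_0)^*$. In both cases $(A-1)x=V_0$ for all $x\notin V_0$, and $N^{1/3}\le|V_0|\le N^{1/2}$.

For $G_2(q)$, let $A$ be a long root subgroup. On the $6$-dimensional module it has the form $\{1+tX\mid t\in\F_q\}$, where $X^2=0$ and $X$ has rank $2$. Take $V_0=\ker X$. Then $|V_0|=N^{2/3}$, and $(A-1)x$ is an $\F_q$-line for $x\notin V_0$.

(ii) An elementary Chevalley group over a field equals $UU^-UU^-$, where $U$ and $U^-$ are its upper and lower unitriangular subgroups \cite{VSS}. So it suffices to cover each of $U$ and $U^-$ by a polynomial map into $R$ of bounded degree.

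For $\SL_\nu(q)$, these two groups are affine spaces of matrices. For $G_2(q)$, each is a product of six root subgroups, and the matrix entries of a root subgroup have degree at most $2$ in its parameter.

For $\Sp_\nu(q)$, put $u(B)=\left(\begin{smallmatrix}1&B\\0&1\end{smallmatrix}\right)$ and $l(B)=\left(\begin{smallmatrix}1&0\\B&1\end{smallmatrix}\right)$, where $B$ is symmetric. For invertible symmetric $B$ and $B'$ we have, in characteristic $2$,
\[
w(B):=u(B)l(B^{-1})u(B)=\begin{pmatrix}0&B\\B^{-1}&0\end{pmatrix},\qquad
w(B)w(B'^{-1})=\begin{pmatrix}BB'&0\\0&(BB')^{-T}\end{pmatrix}.
\]
Every invertible matrix over a field is a product of two symmetric matrices \cite{TaZa}. So every block-triangular symplectic matrix, and in particular every element of $U$ or $U^-$, is a product of at most seven matrices $u(\cdot)$ and $l(\cdot)$. These two families are affine spaces that contain the identity, so an alternating product of bounded length gives the required map.
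\end{proof}

\section{Moduli with few powers of two}\label{app:powers}

We use the following estimate.

\begin{thm*}[Bourgain 2005, \cite{Bourgain}]
For every $\alpha>0$ there is $\beta>0$ such that the following holds for all large integers $r$. If $\Gamma\le(\mathbb Z/r\mathbb Z)^\times$ has order at least $r^\alpha$, and $\xi$ is coprime to $r$, then
\[
\Big|\sum_{u\in\Gamma}e^{2\pi i\xi u/r}\Big|\le r^{-\beta}|\Gamma|.
\]
\end{thm*}

\begin{proof}[Proof of Lemma \ref{lem:powers}]
We find primes $\ell$ for which the numbers $\ell-1$ share a large divisor, by a counting argument that goes back to Prachar \cite{Prachar}. Let $x$ be large. Call an odd prime $\ell\le x$ \emph{good} if the order of $2$ modulo $\ell$ is at least $x^{1/3}$. Since $2^e-1$ has fewer than $e$ prime factors, at most $x^{2/3}$ odd primes up to $x$ are not good.

Put $A=\lceil(\log x)^2\rceil$. By the Siegel--Walfisz theorem \cite[Chapter 22]{Davenport}, for each integer $a\in(A,2A]$ there are at least $x/(3A\log x)$ good primes $\ell\equiv1\pmod a$. This gives at least $x/(3\log x)$ pairs $(a,\ell)$, and the quotient $(\ell-1)/a$ takes at most $x/A$ values. So some value $m$ occurs at least $A/(3\log x)\ge6c$ times. We obtain distinct good primes $\ell_i=a_im+1$ for $1\le i\le6c$.

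Let $r=\prod_i\ell_i$, and let $n$ be the order of $2$ modulo $r$. Then $n$ divides $m\prod_ia_i$, so $x^{1/3}\le n\le x^2$. Moreover $n^c\le x^{2c}\le r\le x^{6c}$.

Let $\xi\not\equiv0\pmod r$, and put $r'=r/\gcd(\xi,r)$. Some $\ell_i$ divides $r'$. Hence $r'\ge x^{1/3}$, and the order of $2$ modulo $r'$ is at least $x^{1/3}\ge r'^{\,1/(18c)}$. Bourgain's theorem, for the modulus $r'$, gives
\[
\Big|\frac1n\sum_{j=0}^{n-1}e^{2\pi i\xi2^j/r}\Big|\le x^{-\beta/3},
\]
where $\beta$ depends only on $c$. Fix an integer $s>18c/\beta$. By Fourier inversion, a sum of $s$ independent uniform powers of $2$ equals any given residue modulo $r$ with probability at least $\frac1r\big(1-rx^{-s\beta/3}\big)>0$. Finally, $n\to\infty$ as $x\to\infty$.
\end{proof}

\end{document}
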